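# Spectral asymmetry of flat manifolds and the denominators of eta invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miatello and Podestá computed the spectrum of the spin Dirac operator of a compact flat manifold, twisted by a representation of the holonomy group. We give a formula valid for every flat Clifford bundle and use it to determine the arithmetic of the eta invariant. For every holonomy group and every unitary twist, no prime other than 2 and 3 divides the denominator of η. For the spin Dirac operator, the least common denominator in dimension n is exactly 6 if n ≡ 3 (mod 8), and exactly 12 if n ≡ 7 (mod 8). For the signature operator it is exactly 3 in every dimension 4k−1. This confirms an expectation of Long and Reid.

## 1. Introduction

### 1.1 Setting

Let $M=\Gamma\backslash\mathbb R^n$, $n\ge2$, be a closed flat manifold, not necessarily orientable. Write $\gamma x=B_\gamma x+b_\gamma$. Let $\Lambda$ be the translation lattice and $F=\{B_\gamma\}$ the holonomy group.

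A *flat Dirac operator* on $M$ is given by a finite-dimensional Hermitian space $W$, a unitary representation $\tau$ of $\Gamma$ on $W$, and a linear map $\sigma$ from $\mathbb R^n$ to the Hermitian operators on $W$, such that
$$\sigma(u)^2=|u|^2,\qquad \tau(\gamma)\sigma(u)\tau(\gamma)^{-1}=\sigma(B_\gamma u).$$
The operator is $D=-i\sum_j\sigma(e_j)\partial_j$. It acts on functions $f:\mathbb R^n\to W$ with $f(\gamma x)=\tau(\gamma)f(x)$.

The main examples are the spin Dirac operator twisted by any unitary representation $\rho$ of $\Gamma$, and the odd signature operator on even forms in dimension $4k-1$. In the first, $\sigma(u)$ is $i$ times Clifford multiplication by $u$.

Let $d(\lambda)$ be the multiplicity of the eigenvalue $\lambda$. Using analytic continuation, put
$$\eta(s)=\sum_{\lambda>0}\frac{d(\lambda)-d(-\lambda)}{\lambda^{s}},\qquad \eta=\eta(0),\qquad \xi=\frac{\eta+d(0)}2 .$$

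### 1.2 Previous results

- Pfäffle [Pf] treated the spin Dirac operator in dimension 3, where the denominators 2 and 3 occur.
- Miatello and Podestá [MP1, Theorem 2.5] expressed $d(\lambda)$ as a character sum when $M$ is spin and $\rho|_\Lambda$ is trivial. They evaluated $\eta(s)$ for $F=\mathbb Z_2^k$ and for one family with $F=\mathbb Z_p$.
- Gilkey, Miatello and Podestá [GMP] proved $\xi\in\mathbb Z$ for $F=\mathbb Z_p$, $p$ an odd prime, and twists by characters of $F$, except when $p=n=3$.
- For the signature operator, [MP2, MP3] give formulas for arbitrary $F$ in terms of Hurwitz zeta functions and trigonometric sums, and evaluate them in several families. Podestá [Po] proved $\eta\in\mathbb Z$ for $F=\mathbb Z_{2^r}$. Szczepański [Sz2] proved it for a class of 7-manifolds with cyclic holonomy. He left open the other cyclic cases in dimension 7 and an infinite cyclic family.
- Long and Reid [LR] proved that the signature η-invariant is an integer if $M^{4k-1}$ is the cusp section of an oriented, one-cusped, complete hyperbolic manifold of finite volume. They gave non-integral examples for $k=1$. For $k>1$ they had none, but considered their existence likely. See also [Sz1, Problem 13].

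I know of no earlier restriction on denominators that is uniform in the dimension and the holonomy group.

### 1.3 Results

For a unit vector $v$, let $\Gamma_v=\{\gamma:B_\gamma v=v\}$, and let $W_v^\pm$ be the $\pm1$-eigenspaces of $\sigma(v)$. The map $t_v(\gamma)=\langle v,b_\gamma\rangle$ is a homomorphism $\Gamma_v\to\mathbb R$. Let $N_v$ be its kernel.

Call $v$ an *axis* if $\ker(B-1)=\mathbb Rv$ for some $B\in F$. The axes form a finite $F$-set $\mathcal A$. For an axis, $t_v(\Gamma_v)=\ell_v\mathbb Z$ with $\ell_v>0$ (see §2). Choose $g_v\in\Gamma_v$ with $t_v(g_v)=\ell_v$, and let $H_v^\pm=(W_v^\pm)^{N_v}$. For $\theta\in\mathbb R$, let $a_v(\theta)$ be the multiplicity of the eigenvalue $e^{2\pi i\theta}$ of $g_v$ on $H_v^+$ minus its multiplicity on $H_v^-$.

**Theorem 1.** For every flat Dirac operator, $d(0)=\dim W^\Gamma$, and for $\lambda>0$,
$$d(\pm\lambda)=\sum_{v\in F\backslash S^{n-1}}\dim\{w\in W_v^\pm:\ \tau(\gamma)w=e^{i\lambda t_v(\gamma)}w\ \text{ for all }\gamma\in\Gamma_v\},\tag{1}$$
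with finitely many nonzero terms. Moreover
$$d(\lambda)-d(-\lambda)=\sum_{v\in F\backslash\mathcal A}a_v\Big(\frac{\lambda\ell_v}{2\pi}\Big).\tag{2}$$
The function $\eta(s)$ is entire. With $\zeta(s,\theta)$ the Hurwitz zeta function,
$$\eta(s)=\sum_{v\in F\backslash\mathcal A}\Big(\frac{\ell_v}{2\pi}\Big)^s\sum_{0<\theta\le1}a_v(\theta)\,\zeta(s,\theta),\qquad \eta=-\sum_{v\in F\backslash\mathcal A}\ \sum_{0<\theta\le1}\theta\,a_v(\theta).\tag{3}$$

Theorem 1 removes the hypotheses on $M$ and $\rho$ in [MP1] and replaces the trigonometric sums by eigenvalue counts. Its proof is elementary. The main new results are the next two theorems.

**Theorem 2.** The following hold for every flat Dirac operator.

(a) $\eta\in\mathbb Z[1/6]$. Its denominator also divides the exponent of $F$.

(b) If the Sylow 2- and 3-subgroups of $F$ are abelian, then $6\eta\in\mathbb Z$. The constant 6 is optimal in every dimension $4k-1$.

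(c) If $F$ is cyclic and $n\ne3$, then $\eta\in\mathbb Z$.

(d) If $|F|$ is prime to 6, or if $F$ is cyclic of odd order and $n\neq3$, then $\xi\in\mathbb Z$.

Parts (c) and (d) contain the integrality results of [GMP], [Po] and [Sz2] quoted above. They also settle the cyclic cases left open in [Sz2].

**Theorem 3.** Fix $n=4k-1$, with no restriction on the holonomy group.

(a) The least common denominator of the spin Dirac η-invariants of all flat spin $n$-manifolds is 6 if $n\equiv3\pmod 8$, and 12 if $n\equiv7\pmod8$. The bound $12\eta\in\mathbb Z$ also holds for every twist $\rho$ with finite image and rational character.

(b) The least common denominator of the signature η-invariants of all oriented flat $n$-manifolds is 3.

For $n\not\equiv3\pmod4$ it is well known that the untwisted Dirac spectrum is symmetric.

**Corollary 4.** For every $k\geq1$ there is a flat $(4k-1)$-manifold with holonomy $\mathbb Z_3^k$ and signature η-invariant $\pm2^k/3$. It is not diffeomorphic to the cusp section of any oriented, one-cusped, complete hyperbolic $4k$-manifold of finite volume.

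I do not know whether $12\eta\in\mathbb Z$ for every twist when a Sylow 2- or 3-subgroup of $F$ is nonabelian.

**Sources of ideas.** The Fourier decomposition is that of [Pf, MP1]. Formula (4) below is an elementary flat analogue of the Witten–Bismut–Freed holonomy formula [BF]. The use of Galois symmetry is in the spirit of Eckmann and Mislin's work on Euler classes of rational representations [EM]. The examples in §6 are modelled on real Bott towers and on the Hantzsche–Wendt and Igusa manifolds.

## 2. Proof of Theorem 1

We use the following observation repeatedly.

> **(C)** If an operator preserves $E^+$ and $E^-$ and commutes with an invertible operator exchanging them, then its traces on $E^+$ and $E^-$ are equal.

For $u\in\mathbb R^n$, let $W(u)\subset W$ be the subspace on which each $l\in\Lambda$ acts by $e^{i\langle u,l\rangle}$. It is stable under every $\sigma(y)$. It vanishes unless $u$ lies in one of finitely many cosets of $2\pi\Lambda^*$.

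The $\Lambda$-equivariant $L^2$ functions form the Hilbert sum of the spaces $e^{i\langle u,x\rangle}W(u)$, and $D$ acts on each by $\sigma(u)$. The action $(\gamma f)(x)=\tau(\gamma)f(\gamma^{-1}x)$ sends the summand $u$ to the summand $B_\gamma u$. If $B_\gamma u=u$, it acts on that summand by $e^{-i\langle u,b_\gamma\rangle}\tau(\gamma)$. So the $\Gamma$-invariants are the sum, over the $F$-orbits of vectors $u$, of the invariants of the stabilizer. Taking $u=0$ gives $d(0)$, and taking $u=\lambda v$ gives (1).

Suppose $v$ is not an axis. For each $\gamma\in\Gamma_v$, the matrix $B_\gamma$ then fixes a unit vector $y\perp v$. The operator $\sigma(y)$ commutes with $\tau(\gamma)$ and exchanges the spaces $W(\lambda v)\cap W_v^\pm$. Apply (C) and average over $\Gamma_v/\Lambda$. This shows that $v$ contributes equally to $d(\lambda)$ and $d(-\lambda)$.

Now let $v$ be an axis, with $\ker(B-1)=\mathbb Rv$. Put
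$$V=v^\perp,\qquad \Lambda_0=\Lambda\cap V.$$
Since $\Lambda_0\supset(B-1)\Lambda$, it is a lattice in $V$. Hence $t_v(\Lambda)$ is infinite cyclic, and so is $t_v(\Gamma_v)$. The contribution of $v$ to $d(\pm\lambda)$ is the multiplicity of $e^{i\lambda\ell_v}$ for $g_v$ on $H_v^\pm$. This proves (2).

The group $N_v$ acts freely and cocompactly on $V$. An affine map of $V$ whose linear part has no eigenvalue 1 has a fixed point. Hence, for every $\gamma\in N_v$, the matrix $B_\gamma$ fixes a nonzero vector of $V$. Apply (C) on $W^{\Lambda_0}$ and average over $N_v/\Lambda_0$. This gives $\dim H_v^+=\dim H_v^-$, that is, $\sum_{0<\theta\le1}a_v(\theta)=0$.

The first formula in (3) follows from (2). The poles at $s=1$ cancel, and $\zeta(0,\theta)=\frac12-\theta$ gives the second formula. ∎

**Consequences.** By (3),
$$e^{-2\pi i\eta}=\prod_{v\in F\backslash\mathcal A}\delta_v,\qquad \delta_v=\frac{\det(g_v|H_v^+)}{\det(g_v|H_v^-)}.\tag{4}$$
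Replacing $v$ by $-v$ exchanges $H^\pm_v$ and inverts $g_v$. Thus $a_{-v}(\theta)=-a_v(-\theta)$ and $\delta_{-v}=\delta_v$.

Call an axis *reversible* if $-v\in Fv$. The product (4) consists of factors $\delta_v$ with $v$ reversible and factors $\delta_v^2$ with $v$ not reversible.

If $r\in\Gamma$ satisfies $B_rv=-v$, then $t_v(r\gamma r^{-1})=-t_v(\gamma)$ and $t_v(r^2)=0$. Therefore
$$rN_vr^{-1}=N_v,\qquad r^2\in N_v,\qquad rg_vr^{-1}\in g_v^{-1}N_v.\tag{5}$$

If instead $F$ fixes an axis $v$, then $\mathcal A=\{\pm v\}$, and (3) becomes
$$\eta=\sum_{0<\theta<1}(1-2\theta)\,a_v(\theta).\tag{6}$$

## 3. A determinant for finite groups

A *system* $(G,K,g,V,E)$ consists of the following data.

- A finite group $G$, a normal subgroup $K$, and an element $g$ whose class generates $G/K$.
- A real orthogonal representation $V$ of $G$ with rational character, such that every $\kappa\in K$ fixes a nonzero vector.
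- A graded unitary representation $E=E^+\oplus E^-$ of $G$, with an equivariant Clifford action of $V$ by odd operators.

Let $R(G)$ be the character ring, and let $I$ be the ideal of virtual characters vanishing on $K$. By (C), the class $[E]=E^+-E^-$ lies in $I$.

For $f\in I$, the $K$-invariant part $f^K\in R(G/K)$ has dimension zero. Put $\delta(f)=\det(g|f^K)$. This defines a homomorphism from $I$ to the $|G/K|$-th roots of unity. Write $\delta(E)=\delta([E])$.

**Proposition 5.** No prime $p\geq5$ divides the order of $\delta(E)$. If the Sylow 2- and 3-subgroups of $G$ are abelian, then $\delta(E)^{12}=1$.

We use one standard fact. For a unitary representation $Z$, put $e(Z)=\sum_q(-1)^q\Lambda^qZ$, so that $e(Z)(h)=\det(1-h|Z)$. If $V\cong V_1\oplus Z_{\mathbb R}$, then
$$[E]=e(Z)\,[E_1]\tag{7}$$
for a graded equivariant Clifford module $E_1$ over $V_1$. Indeed, the complex Clifford algebra of $Z_{\mathbb R}$ is $\operatorname{End}(\Lambda Z)$, and $E_1$ is the common kernel of the annihilation operators.

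*Proof of Proposition 5.*

**Step 1: $\delta$ is trivial on $I^2$.** Let $x$ be a faithful linear character of $G/K$. Suppose irreducible characters $\pi,\pi'$ of $G$ have a common constituent on $K$. Then $\pi'$ occurs in $\operatorname{Ind}_K^G(\pi|_K)=\sum_a\pi x^a$, so $\pi'=\pi x^a$ for some $a$.

It follows that the coefficients of any $f\in I$ sum to zero over each orbit $\{\pi x^a\}$. Hence $I=(1-x)R(G)$. Finally, $((1-x)^2f)^K=(1-x)^2f^K$, and each $(1-x)^2x^a$ has determinant 1.

**Step 2: reduction to $p$-groups.** Let $G'\le G$, $K'=K\cap G'$ and $\nu=[G:G'K]$. Choose $g'\in G'\cap g^\nu K$. If $f'\in R(G')$ vanishes on $K'$, then $\operatorname{Ind}f'\in I$ and
$$(\operatorname{Ind}f')^K=\operatorname{Ind}_{G'/K'}^{G/K}(f'^{K'}).$$
For a representation $U$ of $G'/K'$ we have $\det(g|\operatorname{Ind}U)=(-1)^{(\nu-1)\dim U}\det(g'|U)$. Since $f'^{K'}$ has dimension zero, $\delta(\operatorname{Ind}f')=\delta(f')$, where the right side is formed with $(G',K',g')$.

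Fix a prime $p$. By Brauer's theorem [Se, §10.2, Theorem 18], there is an integer $N$ prime to $p$ such that
$$N\cdot1=\sum_i n_i\operatorname{Ind}_{G_i}^GU_i,\qquad n_i\in\mathbb Z,$$
where each $G_i$ is the direct product of a $p$-group and a cyclic group of order prime to $p$. Hence $\delta(E)^N=\prod_i\delta(E|_{G_i}\otimes U_i)^{n_i}$. To bound the $p$-part of the order of $\delta(E)$, we may thus assume $G=C\times P$, with $P$ a $p$-group and $C$ cyclic of order prime to $p$.

Then $K=K_C\times K_P$ and $g=g_Cg_P$. The $p$-primary part of $\delta(E)$ is the determinant attached to
$$(P,\ K_P,\ g_P,\ V^{K_C},\ E^{K_C}).$$
This is again a system. Averaging shows that $V^{K_C}$ has rational character. If $c$ generates $K_C$ and $\kappa\in K_P$, then $c$ and $\kappa$ are powers of $c\kappa$, so a vector fixed by $c\kappa$ is fixed by both.

It remains to treat $p$-groups with $p\ge5$, and abelian groups.

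**Step 3: $G$ is a $p$-group, $p\ge5$.** If $V^G\neq0$, then $[E]=0$ by (C). So assume $V^G=0$.

Let $A$ be the subgroup of order $p-1$ of $(\mathbb Z/|G|)^\times$, acting on characters by Galois conjugation. Let $1\ne a\in A$ and $1\neq h\in G$. Then $h\mapsto h^a$ is a nontrivial automorphism of $\langle h\rangle$ of order prime to $p$, so $h^a$ is not conjugate to $h$. By Brauer's permutation lemma, $a$ fixes as many irreducible characters as conjugacy classes. Thus $A$ acts freely on the nontrivial irreducible characters.

Since $V$ has rational character, $V\otimes\mathbb C\cong\bigoplus_{a\in A}Y^a$ for some representation $Y$. Since $-1\in A$ acts as complex conjugation, $V\cong Z_{\mathbb R}$, where $Z$ is the sum of the $Y^a$ over representatives of $A/\{\pm1\}$. By (7),
$$[E]=[E_1]\prod_{a\in A/\{\pm1\}}e(Y^a).$$
For $\kappa\in K$, the numbers $e(Y^a)(\kappa)$ are Galois conjugate, and their product $\det(1-\kappa|Z)$ is zero. So all of them vanish, and every $e(Y^a)$ lies in $I$. There are $(p-1)/2\ge2$ factors. Hence $[E]\in I^2$ and $\delta(E)=1$.

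**Step 4: $G$ is abelian.** Write $V=V_1\oplus\bigoplus_jP_j$. Here $V_1$ is a sum of real lines, and $P_j$ is the plane of a character $\chi_j$ with $\chi_j^2\ne1$. Then $[E]=[E_1]\prod_j(1-\chi_j)$.

The subgroup of squares acts trivially on $V_1$. Decomposing $E_1$ under it writes $[E_1]$ as a sum of classes $uw$ of Clifford submodules. Here $u$ is a linear character, and $w$ is an integer combination of characters of order at most 2. By (C), each $w\prod_j(1-\chi_j)$ vanishes on $K$.

Define an additive map $\partial:R(G)\to R(K)\otimes_{\mathbb Z}\mathbb C^\times$ on linear characters by $\partial\chi=\chi|_K\otimes\chi(g)$. It satisfies the Leibniz rule, and $\delta(f)$ is the coefficient of the trivial character in $\partial f$.

Apply $\partial$ to $uw\prod_j(1-\chi_j)$. The term containing $\partial u$ vanishes, and $2\,\partial w=0$. Therefore
$$\delta(E)=\pm\prod_j\chi_j(g)^{-n_j},\qquad n_j=\Big\langle[E_1]\,\chi_j\prod_{l\ne j}(1-\chi_l),\,1\Big\rangle_K\in\mathbb Z.\tag{8}$$

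Suppose $n_j\neq0$. Then $[E_1]\prod_{l\neq j}(1-\chi_l)$ is nonzero at some $\kappa\in K$. This $\kappa$ fixes no nonzero vector in $V_1$, nor in $P_l$ for $l\neq j$. So $V^\kappa=P_j$. It follows that $P_j$ has rational character, and $\chi_j$ has order 3, 4 or 6. Now (8) gives $\delta(E)^{12}=1$. ∎

## 4. Proof of Theorem 2

Let $v$ be an axis. Let $G$, $K$ and $g$ be the images of $\Gamma_v$, $N_v$ and $g_v$ in $F$. The representation $V=v^\perp$ preserves the lattice $\Lambda_0$, so it has rational character. By §2, each element of $K$ fixes a nonzero vector of $V$.

The group $\Lambda/\Lambda_0\cong\mathbb Z$ is central in $\Gamma_v/\Lambda_0$. Its eigenspaces $E$ in $W^{\Lambda_0}$ are therefore stable under $\Gamma_v$. They are also stable under every $\sigma(u)$, and we grade them by $\sigma(v)$.

On each $E$, multiply $\tau$ by a character $e^{-ict_v}$, with $c\in\mathbb R$ chosen so that $\Lambda$ acts trivially. This gives a system $(G,K,g,V,E)$. The rescaling does not change the ratio of determinants, because $[E]^K$ has dimension zero. Hence
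$$\delta_v=\prod_E\delta(E).$$

**(a)** This follows from (4) and Proposition 5, since $|G/K|$ divides the exponent of $F$.

**(b)** Proposition 5 gives $\delta_v^{12}=1$, so $(\delta_v^2)^6=1$. If $v$ is reversible, then (5) shows that $F$ has a dihedral subquotient of order $2|G/K|$. Its Sylow 2-subgroups are abelian, so $4\nmid|G/K|$ and $\delta_v^6=1$. Thus $6\eta\in\mathbb Z$. Optimality is proved in §6.

**(c)** Let $F=\langle B\rangle$. If there is no axis, then $\eta=0$. Otherwise the axes are the two unit vectors $\pm v$ fixed by $B$, and $G=F$. It suffices to prove $\delta(E)=\pm1$ in (8).

Suppose $n_j\ne0$, so that $P_j=V^\kappa$ for some $\kappa\in K$. Since $K$ is cyclic, $V^K\ne0$. As $V^K$ is a $G$-invariant subspace of $P_j$, we get $V^K=P_j$. Since $n\neq3$, we have $V\neq P_j$, so $K\ne1$.

Choose the origin so that some lift of $B$ to $\Gamma$ is $x\mapsto Bx+bv$. An element of $N_v$ then has translation part $s\in V\cap(\mathbb Rv+\Lambda)$, so $(B-1)s\in\Lambda_0$. Thus $K$ acts freely on $T=V/\Lambda_0$ by $x\mapsto\kappa x+s(\kappa)$, where $s(\kappa)\in T$ is fixed by $B$. In particular $s:K\to T$ is a homomorphism.

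Let $p$ be a prime dividing $|K|$, and let $\kappa_p$ generate the Sylow $p$-subgroup of $K$. By freeness, $s(\kappa_p)$ has nonzero image in the torus $T/(\kappa_p-1)T$. This image is $B$-fixed and has $p$-power order. The group of $B$-fixed points of that torus has order $|\det(1-B|V^{\kappa_p})|$, so $p$ divides this number.

For $q>1$, the cyclotomic value $\Phi_q(1)$ is divisible by $p$ only if $q$ is a power of $p$. So $V^{\kappa_p}\otimes\mathbb C$ contains a character of $F$ of $p$-power order. This character is trivial on $K$, hence equals $\chi_j^{\pm1}$. Consequently the order $o$ of $\chi_j$ is a power of $p$. This holds for every prime $p$ dividing $|K|$, so $K$ is a $p$-group, and $(p,o)$ is $(3,3)$ or $(2,4)$.

The prime power $o|K|$ divides $|F|$, and $F$ acts faithfully on $V$. So $B$ has an eigenvalue whose order is divisible by $o|K|$. Its Galois conjugates supply at least $\varphi(o|K|)/2=|K|$ planes $P_l$ with $l\ne j$.

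Let $\psi$ generate the character group of $K$. Each $(1-\chi_l)|_K$ is divisible by $1-\psi$, and $(1-\psi)^{|K|}\in pR(K)$. Hence $p\mid n_j$. So $\chi_j(g)^{n_j}=\pm1$, as required.

**(d)** Here $|F|$ is odd. Hence $F\subset SO(n)$, and $\dim\ker(B-1)\equiv n\pmod2$ for all $B\in F$. If $n$ is odd, then $F$ fixes a unit vector $v$, because its nontrivial real irreducible representations have even dimension.

Suppose first that there is no axis, so $\eta=0$. If $n$ is odd, grade $W$ by $\sigma(v)$. If $n$ is even, grade it by a scalar multiple of $\sigma(e_1)\cdots\sigma(e_n)$ with square 1. In both cases (C) applies to every $\tau(\gamma)$ on $W^\Lambda$. Averaging shows that $d(0)$ is even, so $\xi\in\mathbb Z$.

Otherwise $n$ is odd and $v$ is an axis. By (6),
$$\eta=-a_v(1)-2\sum_{0<\theta<1}\theta\,a_v(\theta),$$
while $d(0)\equiv a_v(1)\pmod 2$. Thus $e^{-2\pi i\xi}=\delta_v$. The order of $\delta_v$ divides $|F|$. So $\delta_v=1$, by Proposition 5 if $|F|$ is prime to 6, and by the proof of (c) in the cyclic case. ∎

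## 5. The upper bounds in Theorem 3

Let $n=2m+1$ with $m$ odd. Fix an axis $v$, and drop the subscript from $g_v$, $N_v$ and $H_v^\pm$. Write $\mu_q$ for the group of $q$-th roots of unity.

### 5.1 The spin Dirac operator

Let $\mathbb L$ be the compositum of all quadratic fields. Its roots of unity are $\mu_{24}$, because $(\mathbb Z/q)^\times$ has exponent at most 2 exactly when $q\mid24$.

On $\Gamma_v$, the half-spin characters $\chi^\pm$ are complex conjugate and satisfy
$$(\chi^++\chi^-)^2=\det(1+B_\gamma|V),\qquad(\chi^+-\chi^-)^2=-\det(1-B_\gamma|V).$$
This follows from the formula $\chi^\pm=2^{m-1}(\prod\cos t_j\pm i^m\prod\sin t_j)$ of [MP1, Lemma 6.1]. Both determinants are integers, so $\chi^\pm$ take values in $\mathbb L$.

Let $\rho$ have finite image and rational character. Then $\tau(\Gamma)$ is finite. Averaging over $\tau(N)$ shows that the traces of the powers of $g$ on $H^+$ and $H^-$ lie in $\mathbb L$ and are complex conjugate. So the characteristic polynomial of $g$ on $H^+$ lies in $\mathbb L[t]$. Therefore
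$$\alpha:=\det(g|H^+)\in\mu_{24},\qquad \delta_v=\alpha^2\in\mu_{12}.$$
By (4), $12\eta\in\mathbb Z$.

Now let $\rho$ be trivial and $n\equiv3\pmod8$. To prove $6\eta\in\mathbb Z$, it suffices to show $\delta_v\in\mu_6$ for reversible $v$.

The spin module has an antilinear map $J$ that commutes with Clifford multiplication and satisfies $J^2=-1$. It commutes with $\tau(\Gamma)$ and anticommutes with $\sigma(v)$. Take $r$ as in (5). Then $J\tau(r)$ is an antilinear map of $H^+$ with square $-1$, and it conjugates $g$ to $g^{-1}$. So it preserves each eigenspace of $g$, and these eigenspaces have even dimension.

The characteristic polynomial of $g$ on $H^+$ is therefore the square of a monic polynomial, which again lies in $\mathbb L[t]$. So $\alpha$ is the square of an element of $\mu_{24}$, and $\delta_v=\alpha^2\in\mu_6$. ∎

### 5.2 The signature operator

Here $D=\pm(*d-d*)$, with signs depending on the degree. Identify
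$$W=\Lambda^{\rm ev}V_{\mathbb C}\oplus v\wedge\Lambda^{\rm odd}V_{\mathbb C}\cong\Lambda V_{\mathbb C}.$$
Then $\sigma(v)$ is $\pm i*_V$ in each degree. For $q\ne m$ it exchanges the degrees $q$ and $2m-q$, so these degrees cancel in $H^+-H^-$.

Let $X=N\backslash V$, a closed oriented flat $2m$-manifold. We may thus replace $H^\pm$ by the two complex conjugate eigenspaces $\mathcal H^\pm$ of $*_V$ on $H^m(X;\mathbb C)$. So $\delta_v=\alpha^2$, where now $\alpha=\det(g|\mathcal H^+)$.

Join the inner product on $V$, by a segment of $G$-invariant inner products, to one that is rational on $\Lambda_0$. The character of the finite group $G/K$ on $\mathcal H^+$ is constant along this segment. At the endpoint, $*_V$ is $\sqrt c$ times a rational operator, for some rational $c>0$. Hence the character takes values in $\mathbb Q(\sqrt{-c})$.

It follows that $\alpha\in\mu_6$ or $\alpha=\pm i$. In both cases $\delta_v^2\in\mu_3$, and in the first case $\delta_v\in\mu_3$. By (4), the following lemma proves $3\eta\in\mathbb Z$.

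**Lemma 6.** If $v$ is reversible, then $\alpha\neq\pm i$.

*Proof.* Let $L=H^m(X;\mathbb Z)/\text{torsion}$, with its unimodular skew intersection form. Let $2s$ be its rank. Let $h$ be an odd power of $g$ that acts on $L$ with 2-power order, and put $f(t)=\det(t-h|L)$. We first show that $f$ is a square.

Take $r$ as in (5). Both $r$ and $rh$ act on $N\backslash\mathbb R^n=\mathbb R\times X$ as free orientation-preserving involutions. They act factor by factor, by a reflection on $\mathbb R$. A reflection has a fixed point, so they induce free orientation-reversing involutions of $X$.

For such an involution $\iota$, the form $(x,y)\mapsto x\cdot\iota^*y$ on $L$ is symmetric and unimodular. It is also even. Indeed, pull back Steenrod's equivariant extension of $x\times x$ along the equivariant map $(1,\iota):X\to X\times X$. This shows that $x\cup\iota^*x$ comes, modulo 2, from $X/\iota$. The double covering $X\to X/\iota$ induces zero on top cohomology modulo 2.

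Let $\beta_1,\beta_2$ be the matrices of the two even forms given by $r$ and $rh$. Then $\det(t\beta_1-\beta_2)=\pm f(t)$. By evenness, $t\beta_1-\beta_2=C+C^T$ for a matrix $C$ over $\mathbb Z[t]$. Put $S=C-C^T$. Its adjugate is skew, so modulo 4
$$\det(S+2C^T)\equiv\det S+2\operatorname{tr}(\operatorname{adj}(S)\,C^T)=(1-2s)\det S.$$
Thus $f\equiv\pm P^2\pmod4$, where $P$ is the Pfaffian of $S$.

Since $\mathcal H^-=\overline{\mathcal H^+}$, the eigenvalues $\pm1$ of $h$ have even multiplicity. So
$$f=Q^2\prod_{q\in\Sigma}(t^{2q}+1),$$
with $Q\in\mathbb Z[t]$ monic and $\Sigma$ a finite subset of $\{1,2,4,\dots\}$. Reducing modulo 2 gives $P\equiv Q\prod_{q\in\Sigma}(t^q+1)\pmod2$. Square this congruence and cancel the monic factor $Q^2$:
$$\prod_{q\in\Sigma}(t^{2q}+1)\equiv\pm\prod_{q\in\Sigma}(t^q+1)^2\pmod4 .$$
If $\Sigma$ had a least element $q$, the coefficient of $t^q$ would be 0 on the left and 2 on the right. So $\Sigma$ is empty and $f=Q^2$.

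Suppose $\alpha=\pm i$. Then $\mathbb Q(\sqrt{-c})=\mathbb Q(i)$. So the characteristic polynomial $f^+$ of $h$ on $\mathcal H^+$ is a product of factors $t\pm1$ and $t^q\pm i$, with $q$ a power of 2. Since $f^+\overline{f^+}=Q^2$, the number of factors $t^q\pm i$ is even. Hence $\det(h|\mathcal H^+)=\pm1$. But this determinant is an odd power of $\alpha$, a contradiction. ∎

## 6. Examples and sharpness

Let $m=2k-1$. Each example is a quotient of $(\mathbb R/\mathbb Z)\times\mathbb E^m$, with $\mathbb E$ an elliptic curve. Let $t$ be the first coordinate and $v=\partial_t$.

### 6.1 Denominator 3

Let $\omega=e^{2\pi i/3}$ and $\mathbb E=\mathbb C/\mathbb Z[\omega]$. The point $q=1/(1-\omega)$ of $\mathbb E$ has order 3 and is fixed by $\omega$. Use coordinates $z_1,\dots,z_k,w_2,\dots,w_k$ on $\mathbb E^m$. Let $c\in\mathbb Z_3^k$ act by
$$t\mapsto t+\tfrac{c_1}3,\qquad z_j\mapsto\omega^{c_j}z_j+c_{j+1}q,\qquad w_j\mapsto\omega^{-c_j}w_j,$$
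where $c_{k+1}=0$.

The action is free. If $c_j$ is the first nonzero entry of $c$, then $c$ acts by a nonzero translation on $t$ when $j=1$, and on $z_{j-1}$ when $j>1$.

Let $M_1$ be the quotient. Its holonomy group $F=\mathbb Z_3^k$ fixes $v$, and $c=(1,\dots,1)$ shows that $v$ is an axis. Since $|F|$ is odd, $F$ lifts to $\mathrm{Spin}(n)$, which gives a spin structure.

Let $\chi$ run over the characters by which $F$ acts on the $m$ complex coordinates. For the signature operator, $W_v^+-W_v^-=\pm\prod(\chi-\bar\chi)$. For the spin Dirac operator it is $\pm\prod(\chi^{1/2}-\chi^{-1/2})$, where $\chi^{1/2}=\bar\chi$. With $\chi_j(c)=\omega^{c_j}$, both equal
$$\pm(\chi_1-\bar\chi_1)\prod_{j=2}^k(2-\chi_j-\bar\chi_j).$$

The group $N_v$ maps onto $\{c_1=0\}$, so $H_v^+-H_v^-=\pm2^{k-1}(\chi_1-\bar\chi_1)$. Also $\chi_1(g_v)=\omega$. By (6), both operators have
$$\eta(M_1)=\pm\frac{2^k}{3}.$$

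Up to sign, this computation uses only $\Gamma$ and the isomorphism class of its real holonomy representation. By Bieberbach's theorem it therefore holds for every flat metric on $M_1$. With the theorem of Long and Reid quoted in §1.2, this proves Corollary 4.

### 6.2 Denominator 2

Now let $\mathbb E=\mathbb C/\mathbb Z[i]$ and $q=(1+i)/2$. The point $q$ has order 2 and is fixed by multiplication by $i$ and by conjugation. Let $K=\{c\in\mathbb Z_2^m:\sum c_j=0\}$, with indices read modulo $m$. It acts trivially on $t$, and on $\mathbb E^m$ by
$$z_1\mapsto(-1)^{c_1}z_1+c_2q,\qquad z_j\mapsto(-1)^{c_j}z_j+\tfrac{c_{j+1}}2\quad(j\ge2).$$
This action commutes with
$$g(t,z)=(t+\tfrac14,\ iz_1,\ z_2,\dots,z_m).$$

Since $m$ is odd, a nonzero $c\in K$ has an index $j$ with $c_j=0$ and $c_{j+1}=1$. It then acts on $z_j$ by a nonzero translation. Elements involving a nontrivial power of $g$ move $t$. So $K\times\langle g\rangle$ acts freely.

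Let $M_2$ be the quotient. Its holonomy group is abelian and fixes $v$. The element $cg$ with $c=(0,1,\dots,1)$ shows that $v$ is an axis.

The fundamental group modulo $\mathbb Z[i]^m$ is $K\times\mathbb Z$, where $\mathbb Z$ is generated by $g$ acting on $\mathbb R\times\mathbb E^m$. Let $e_{2j-1},e_{2j}$ be the real and imaginary directions of $z_j$. Define a spin structure by lifting the linear parts of $K$ through $SU(m)\to\mathrm{Spin}(2m)$, and lifting $g$ to
$$\tilde g=\cos\tfrac\pi4+\sin\tfrac\pi4\,e_1e_2.$$
These lifts commute because they lie in the standard maximal torus.

As an $SU(m)$-module, the spin module is $\Lambda\mathbb C^m$, graded by parity. Its $K$-invariant part is $\Lambda^0\oplus\Lambda^m$. These two lines have opposite parity, and $\tilde g$ acts on them by $e^{\pi i/4}$ and $e^{-\pi i/4}$ in some order. Thus the nonzero values of $a_v$ on $(0,1]$ are
$$a_v(\tfrac18)=-a_v(\tfrac78)=\pm1.\tag{9}$$
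By (6),
$$\eta(M_2)=\pm\tfrac32 .$$

### 6.3 Denominator 4

Assume now $n\equiv7\pmod8$, that is, $m\equiv3\pmod4$. On the torus of §6.2 define
$$r(t,z)=(-t,\ \bar z_1,\ \bar z_2+q,\dots,\bar z_m+q).$$
This involution commutes with $K$, and $rgr=g^{-1}$.

No element $cg^ar$ has a fixed point. If $c_j=1$ for some $j\ge2$, the element translates $\operatorname{Im}z_j$ by $\frac12$. Otherwise $c=0$, and it translates $\operatorname{Re}z_2$ by $\frac12$. So $M_3=M_2/\langle r\rangle$ is a flat manifold. Its fundamental group modulo $\mathbb Z[i]^m$ is the product of $K$ and the infinite dihedral group $\langle g,r\rangle$.

Lift $r$ to $\tilde r=v\,e_2e_4\cdots e_{2m}\in\mathrm{Spin}(n)$. Since $4\mid m+1$, we have $\tilde r^2=1$. Conjugation by $\tilde r$ inverts the standard maximal torus. It therefore inverts $\tilde g$ and fixes the lifts of the elements of $K$, which have order at most 2. So the spin structure descends to $M_3$.

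The linear part of each $cg^ar$ fixes a line in each of the $m\ge3$ complex coordinates. Hence the only axes are $\pm v$, and they now form a single orbit. The group $\Gamma_v$ is unchanged, so (9) still holds. By (3),
$$\eta(M_3)=\pm\tfrac34 .$$

The manifolds $M_1$ and $M_2$ have abelian holonomy and prove the optimality in Theorem 2(b). Together with $M_3$ and the upper bounds of §5, they prove Theorem 3. ∎
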